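\documentclass[aps,prl,floatfix,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\di}{\text{d}}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\Yeq}{Y_{\rm eq}}

\begin{document}

\title{Closed-form and minimal thermal cross-sections for decoupled dark sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When dark matter (DM) annihilates into a long-lived partner of similar mass in a decoupled
sector, the cross-section that gives the observed abundance is usually found one model at a
time, either numerically or from estimates without error bounds. We derive two-sided bounds
on the solution of the freeze-out equation and use them to solve the number-conserving case in
closed form, including Bose statistics and the energy density of the partner. For $s$-wave
annihilation the proven error is about $0.3\,\%$, and one further quadrature reduces it below
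$0.03\,\%$. We then prove that this solution is a lower bound on the abundance whenever the
partner stays thermal with non-negative chemical potential and the sector neither loses entropy
nor gains particles. This includes cannibal and catalyzed freeze-out. For a Majorana fermion
of mass $m_\chi\sim1$\,TeV and a scalar lighter by $\delta\ll m_\chi$, once in equilibrium with
the visible sector and not diluted later, it implies
$\sv\gtrsim10^{-26}\sqrt{m_\chi/\delta}\;{\rm cm^3/s}$.
\end{abstract}

\maketitle

\paragraph*{Introduction.---}%
The cosmological density of dark matter (DM), $\Omega_{\rm DM}h^2=0.120$, is known to one
percent~\cite{Planck}. If DM froze out of the plasma of standard model (SM)
particles~\cite{LeeWeinberg,GondoloGelmini}, this number fixes its annihilation cross-section
almost independently of the model~\cite{Steigman}. No equally simple target exists if freeze-out
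takes place in a secluded dark sector (DS)~\cite{Pospelov,Feng}, in particular if the DM
particle $\chi$ annihilates into a long-lived particle $S$ of similar mass.

Bringmann, Depta, Hufnagel and Schmidt-Hoberg~\cite{BDHS} brought this case to the level of
precision calculations. They numerically evolved the DS temperature and both chemical
potentials, with quantum statistics and at conserved total particle number, and found
that the required cross-section can exceed the canonical one by orders of magnitude. They
did so for selected mass ratios and left the model dependence open. That dependence is
substantial, because cannibal reactions such as $3S\to2S$~\cite{Carlson,Pappadopulo,Farina}
and reactions such as $3S\to\chi\chi$~\cite{XingZhu,Puetter} both change the outcome. Most
recently, Myers and Slatyer~\cite{MyersSlatyer} solved the momentum-dependent Boltzmann
equations of a dark photon model numerically, including decays and two-body reactions.

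Analytically, freeze-out with a chemical potential has been treated in the sudden
approximation~\cite{Farina} and with the boundary-layer method~\cite{Dondi,BenderSarkar}.
The most accurate analytic treatment of the standard freeze-out equation that we know of
is the matched asymptotic expansion of Morrison, Patel and Ulbricht~\cite{MPU}. These
approximations do not come with a bound on their error at given values of the parameters.

In the first part of this {\it Letter} we supply such a bound, and use it to solve the
scenario of Ref.~\cite{BDHS} in closed form. In the second part we address the model
dependence. We show that number-changing interactions can only raise the abundance above
this solution, so that it defines a {\it minimal} thermal cross-section for a whole class of
dark sectors. Proofs are given in the appendices. All numbers are direct evaluations of the
formulae shown, and no Boltzmann equation was integrated numerically.

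\smallskip
\paragraph*{Standard freeze-out with error bounds.---}%
Let $s\propto a^{-3}$ be the SM entropy density before any entropy injection, with $a$ the scale
factor, and let $Y=n_\chi/s$. The Boltzmann equation
\begin{equation}
\label{eq:boltz}
\dot Y=-\sv\, s\,\big(Y^2-\Yeq^2\big)
\end{equation}
is most conveniently described in terms of
\begin{equation}
\label{eq:tauq}
\tau(t)=\int_t^\infty\!\sv\, s\,\di t'\,,\quad
q(t)=\int_t^\infty\!\sv\, s\,\Yeq\,\di t'\,.
\end{equation}
We assume that both integrals converge and that $\Yeq$ is positive and smooth. The second
integral is the number of annihilations per particle that would still take place after time $t$
at the equilibrium density. We further define
\begin{equation}
\ell=\frac{q}{\Yeq}=\frac{\di\tau}{\di\ln q}\,,\qquad \beta=\frac{\di\ell}{\di\tau}\,.
\end{equation}
The function $\beta$ is small when $\Yeq$ falls steeply. For ordinary $s$-wave freeze-out at
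temperature $T$, for example, $\beta\simeq2T/m_\chi$.

We define the freeze-out time, labelled by $f$, through
\begin{equation}
\label{eq:criterion}
q_f=2e^{-\gamma}=1.1229\ldots\,,
\end{equation}
where $\gamma$ is Euler's constant. Our first result, proven in Appendix A, is the following.
{\it Suppose that $0\le\beta\le B\le1/4$ for all $q\le8$. Then, for any positive value of $Y$ at
$q=8$, the final abundance satisfies}
\begin{equation}
\label{eq:main}
\left|\frac{e^{\varepsilon}}{Y_\infty}-\tau_f\right|\le0.6\,B\,\ell_f
\end{equation}
{\it with $|\varepsilon|<5\times10^{-7}$. More precisely,}
\begin{equation}
\label{eq:enclosure}
U-\kappa^2I\le\frac{e^{\varepsilon}}{Y_\infty}\le U\,,\qquad \kappa=\frac{B}{1-B/2}\,,
\end{equation}
{\it where}
\begin{equation}
I=\!\int_0^\infty\!\! q^2K_0^2(q)\,\di\tau\,,\quad
U=I+\!\int_0^\infty\!\! q^2K_1^2(q)\,\di\tau\,.
\end{equation}
Here $K_j$ are modified Bessel functions, and $\ell$ is continued as a constant for $q>8$.

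Eq.~\eqref{eq:main} has the familiar form $Y_\infty\simeq1/\tau_f$~\cite{ScherrerTurner}, but
there is no matching constant to be tuned. The function $K_0(q)$ and the number $2e^{-\gamma}$ are
already contained in the asymptotic solution of Ref.~\cite{MPU}. What we add are inequalities
with explicit constants, valid for any cross-section, expansion history and $\Yeq$ that obey the
condition on $\beta$.

\smallskip
\paragraph*{A secluded dark sector.---}%
We now consider a Majorana fermion $\chi$ and a boson $S$, with $g_\chi$ and $g_S$ internal degrees
of freedom and $\delta\equiv m_\chi-m_S>0$. We take $S$ to follow a Bose-Einstein distribution with
temperature $T_\chi$ and chemical potential $\mu_S$, and to decay only after freeze-out.

By Eq.~\eqref{eq:main}, only times with $q\le8$ matter. At those times $Y$ is at most a few hundred
times $Y_\infty$, so $\chi$ is a dilute impurity in the gas of $S$. Allowing for all channels
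$\chi\chi\leftrightarrow NS$ with $N\ge2$, detailed balance then gives
\begin{equation}
\label{eq:boltzJ}
\dot Y=-\sv\, s\,\big(Y^2-\Yeq^2\big)+J\,,
\end{equation}
where $\sigma=\sum_N\sigma_N$ is the total cross-section and
\begin{align}
\Yeq&=\frac{g_\chi m_\chi^2T_\chi}{2\pi^2s}\,K_2(m_\chi/T_\chi)\,e^{\mu_S/T_\chi}\,,\label{eq:Yeq}\\
J&=s\,\Yeq^2\sum_{N\ge3}\langle\sigma_Nv\rangle\big(e^{(N-2)\mu_S/T_\chi}-1\big)\,.
\end{align}
Reactions that leave the number of $\chi$ unchanged enter only through $T_\chi$ and $\mu_S$.
All our proofs refer to Eq.~\eqref{eq:boltzJ}. In Appendix D we estimate that the terms it omits
from the equations of Ref.~\cite{BDHS} are below $10^{-4}$ for weak-scale DM with $\delta\ll m_\chi$.

\smallskip
\paragraph*{Freeze-out at conserved particle number.---}%
If $\chi\chi\leftrightarrow SS$ is the only inelastic reaction, then $J=0$, and $S$ inherits all the
entropy and all the particles of the DS:
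\begin{equation}
\label{eq:adiabat}
s_S(T_\chi,\mu_S)=R\,s\,,\qquad n_S(T_\chi,\mu_S)=Y_S\,s\,,
\end{equation}
with constants $R$ and $Y_S$. We denote the resulting function \eqref{eq:Yeq} by $\Yeq^0$.
For any mass ratio, the two algebraic conditions \eqref{eq:adiabat} and the two integrals
\eqref{eq:tauq} thus replace the three coupled differential equations of Ref.~\cite{BDHS}.
They also determine $\beta$, and with it the error bound.

For $\delta\ll m_\chi$ every step can be done explicitly. Up to relative corrections of order
$T_\chi/m_S$, the fugacity $z=e^{(\mu_S-m_S)/T_\chi}$ is then a constant, fixed by the entropy per
particle:
\begin{equation}
\bar s\equiv\frac{R}{Y_S}=\frac52\,\frac{{\rm Li}_{5/2}(z)}{{\rm Li}_{3/2}(z)}-\ln z\,.
\end{equation}
With $c\equiv g_S\,\bar s\,{\rm Li}_{3/2}(z)$ we have $Rs=c\,(m_ST_\chi/2\pi)^{3/2}$. Hence
$x\equiv\delta/T_\chi\propto a^2$, and
\begin{equation}
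\label{eq:YeqNR}
\Yeq^0=A\,e^{-x}\,,\qquad A=\frac{g_\chi zR}{c}\Big(\frac{m_\chi}{m_S}\Big)^{3/2}.
\end{equation}

Let the total equation of state of the Universe vary arbitrarily within $0\le P/\rho\le1/3$, and let
$0\le\di\ln\sv/\di\ln T_\chi\le j$. With $b=j+7/4$, we show in Appendix B that one may take
$B=b/(x_f+b-2)$. The relative error in Eq.~\eqref{eq:main} is then at most
\begin{equation}
\label{eq:relerr}
\frac{0.6\,B\,\ell_f}{\tau_f}\le\frac{0.6\,b\,(b-1)}{x_f\,(x_f+b-2)}\,.
\end{equation}
For $x_f\ge18$, which corresponds to $m_\chi\gtrsim100$\,GeV in the benchmark below, this is
$0.25\,\%$ for $s$-wave ($j=0$) and $0.9\,\%$ for $p$-wave ($j=1$) annihilation. The relative width
of the interval \eqref{eq:enclosure} is below $0.03\,\%$ and $0.13\,\%$, respectively. These
bounds hold even if the QCD transition or a period of $S$ domination overlaps with freeze-out.

Now take $\sv$ and the number $g$ of SM degrees of freedom to be constant, and let $S$ outlive
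the residual annihilations. The Hubble rate is $H=H_{\rm SM}\sqrt{1+r}$, where
$r=\rho_S/\rho_{\rm SM}=4m_SY_S/(3T)$ and $T$ is the SM temperature. Using
$s/H_{\rm SM}=\sqrt{\pi g/45}\,M_{\rm Pl}T$, we find $\tau=\sv\,(s/H_{\rm SM})\,F(r)$ with
\begin{align}
F(r)&=r\int_r^\infty\!\frac{\di r'}{r'^2\sqrt{1+r'}}\nonumber\\
&=\sqrt{1+r}-r\,{\rm arsinh}\big(r^{-1/2}\big)\,.
\end{align}
Setting $\tau_f=1/Y_\infty$ and imposing Eq.~\eqref{eq:criterion} gives the thermal cross-section:
\begin{align}
\sv&=\sqrt{\frac{45}{\pi g}}\;\frac{1}{Y_\infty M_{\rm Pl}\,T_f\,F(r_f)}\,,\label{eq:sv}\\
T_f&=\Big(\frac{45\,c}{2\pi^2gR}\Big)^{1/3}\sqrt{\frac{m_S\,\delta}{2\pi x_f}}\,,\label{eq:Tf}\\
x_f&=\ln\frac{e^\gamma A}{4\,Y_\infty\,(x_f+\frac32)\,F(r_f)\sqrt{1+r_f}}\,.\label{eq:xf}
\end{align}
For $x_f\ge18$, this cross-section reproduces the prescribed $Y_\infty$ to about $0.3\,\%$
(Appendix B).

The benchmark of Ref.~\cite{BDHS} has $g_\chi=2$ and $g_S=1$, and decouples from the SM while all
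particles are relativistic. This gives $R=2.75/106.75$ and
$\bar s=\frac{11}{10}\cdot\frac{2\pi^4}{45\zeta(3)}=3.962$, and therefore $z=0.2096$, $c=0.900$ and
$A=0.0120\,(m_\chi/m_S)^{3/2}$. If the decay of $S$ raises the SM entropy by a factor
$D$~\cite{Berlin}, the observed abundance requires $m_\chi Y_\infty=0.437\,D$\,eV. For $g=106.75$ we
obtain
\begin{equation}
\label{eq:benchmark}
\sv=\frac{2.21\times10^{-27}\,{\rm cm^3/s}}{D\,F(r_f)}\,
\sqrt{\frac{x_f\,m_\chi^2}{m_S\,\delta}}\,,
\end{equation}
with $r_f=0.0240\sqrt{x_fm_S/\delta}$. For example, $m_\chi=10$\,TeV, $\delta/m_\chi=10^{-2}$ and
$D=1$ give $x_f=22.65$, $F=0.511$ and $\sv=2.07\times10^{-25}\,{\rm cm^3/s}$.
Since $F(0)=1$ and $F\simeq\frac23r^{-1/2}$ at large $r$, the cross-section scales as
$\delta^{-1/2}$ above $\delta/m_\chi\sim10^{-2}$ and as $\delta^{-3/4}$ below.\footnote{%
For a constant amplitude, as used in Ref.~\cite{BDHS}, $\sv\propto1+3/(8x)+\ldots$ near degeneracy.
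Inserting this into $\tau$ shows that $\sv_{T_\chi\to0}$ is below Eq.~\eqref{eq:benchmark} by
a fraction between $1/(8x_f)$ and $9/(56x_f)$, to leading order in $1/x_f$.}

\smallskip
\paragraph*{Number-changing interactions.---}%
We now allow for arbitrary further reactions within the DS, so that $T_\chi(a)$ and $\mu_S(a)$ are
unknown and $J$ need not vanish. We only require
\begin{equation}
\label{eq:class}
s_S\ge R\,s\,,\qquad n_S\le Y_S\,s\,,\qquad \mu_S\ge0\,.
\end{equation}
The first condition is the second law for a decoupled sector. The other two describe a sector with a
surplus of particles, in which number-changing reactions run towards fewer particles. This is the
situation in the cannibal and chemical phases of Ref.~\cite{Farina}, and in catalyzed
annihilation~\cite{XingZhu} without thermal contact to the SM. Note that $\mu_S\ge0$ implies $J\ge0$.

It is not obvious that such reactions raise the abundance. They heat the DS, but they also remove the
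$S$ particles from which $\chi$ is regenerated. In Appendix C we show, for the fully relativistic Bose
gas, that heating wins whenever $T_\chi\le2\delta/5$. Treating hotter states separately, we find
that Eq.~\eqref{eq:class} implies
\begin{equation}
\label{eq:lemma}
\Yeq\ge\min\big(\Yeq^0,\,Y_h\big)\,,
\end{equation}
where
\begin{equation}
Y_h=\frac{g_\chi}{g_S}\,\frac{e^{-5/2}\,R}{\zeta(3/2)\,\big(4+5m_S/2\delta\big)}\,.
\end{equation}

To turn this into a bound on the relic abundance, choose a reference rate $\bar\lambda(a)$. Let
$Y_\infty^0$ be the abundance at conserved particle number for $\sv s/H=\bar\lambda$, and let $Y_c$ be
the value of $\Yeq^0$ at $q=8$ in that problem. We assume that $\Yeq^0$ decreases with time, as it does
in Eq.~\eqref{eq:YeqNR}, and that $Y_c\le Y_h$. Our second result is then the following.
{\it Let $Y$ solve Eq.~\eqref{eq:boltzJ}, starting above $Y_c$ at early times. Suppose that
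Eq.~\eqref{eq:class} and $\sv s/H\le\bar\lambda$ hold whenever $Y\le Y_c$. Then}
\begin{equation}
\label{eq:minimal}
Y_\infty\ge\big(1-5\times10^{-7}\big)\,Y_\infty^0\,.
\end{equation}
No assumption is made about the size of the number-changing rates. The bound is also sharp, because
the number-conserving sector itself obeys Eq.~\eqref{eq:class}. For the benchmark with $s$-wave
annihilation and $D=1$, the condition $Y_c\le Y_h$ is met for all $\delta\gtrsim1$\,MeV.

We can remove the dependence on the expansion history as well. At given entropy density, a plasma
with at most $106.75$ degrees of freedom is at least as hot as one with exactly $106.75$, so its energy
density $\int T\di s$ is at least as large. The energy of the DS and of its decay products only adds to
this. Hence $H\ge H_{\rm SM}|_{g=106.75}$ at all times, and we may use that expansion rate in
$\bar\lambda$. For the benchmark values of $R$ and $Y_S$, and $\delta\ll m_\chi$, DM is therefore
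overproduced unless the cross-section during or after freeze-out reaches
\begin{equation}
\label{eq:floor}
\sv_{\rm min}=\frac{9.9\times10^{-27}\,{\rm cm^3/s}}{D}\,
\sqrt{\frac{x_f}{20}\,\frac{m_\chi^2}{m_S\,\delta}}\,.
\end{equation}
This has the same accuracy as Eq.~\eqref{eq:benchmark}, and $x_f$ now follows from Eq.~\eqref{eq:xf}
with $r_f=0$. For $D=1$ and $m_\chi=0.1$, $1$ and $10$\,TeV one has $x_f\simeq18.0$, $20.2$ and $22.4$,
respectively.

The condition on $n_S$ can even be dropped. The reference state is then the coldest one with the
given entropy, which has $z\to1$ and $c=\frac52\zeta(5/2)=3.35$. Since $\sv\propto c^{-1/3}$, this
lowers Eq.~\eqref{eq:floor} by only $35\,\%$.

\smallskip
\paragraph*{Discussion.---}%
Ref.~\cite{BDHS} noted that its undiluted cross-sections are upper limits with respect to the decay
mode of $S$. Eq.~\eqref{eq:minimal} shows that, for a given expansion history, they are {\it lower}
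limits with respect to the interactions inside the DS. A specific model can lie well above this
limit. If a cannibal phase ends before freeze-out and $J$ is negligible, for instance,
Eqs.~\eqref{eq:sv}--\eqref{eq:xf} still apply with the final value of $\bar s$. For $\bar s=10$ the
factor $c^{-1/3}$ is $5.5$ times larger than in the benchmark. For indirect searches, this means that
an upper limit on an $s$-wave cross-section that falls below Eq.~\eqref{eq:floor} excludes all
such models at once, for the masses, decay channel and dilution factor considered.

Our main physical assumption is that $S$ has a thermal spectrum. The spectrum of $\chi$ is irrelevant
if $\sigma v$ is constant, since the loss term in Eq.~\eqref{eq:boltzJ} is then the same for every
isotropic distribution. Sectors that never thermalize still require phase-space
methods~\cite{MyersSlatyer}. The bound \eqref{eq:minimal} also does not apply if $S$ decays, or passes
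its entropy to lighter particles, before freeze-out.

\smallskip
\paragraph*{Conclusions.---}%
We have enclosed the relic abundance between two explicit integrals, which for $s$-wave annihilation
differ by far less than the observational uncertainty. For a decoupled sector with conserved particle
number, this turns the numerical benchmarks of Ref.~\cite{BDHS} near mass degeneracy into a closed
formula with a proven error. The same formula bounds from below the cross-section needed in the presence
of number-changing reactions of any strength. It thereby provides a model-independent target for DM that
is close in mass to its annihilation products.

\appendix

\section{A. Proof of the two-sided bounds}

A prime denotes $\di/\di\tau$, so that Eq.~\eqref{eq:boltz} reads $Y'=Y^2-\Yeq^2$ and
$Y_\infty=Y(\tau=0)$. Solutions remain positive and finite as $\tau$ decreases, and distinct solutions
never cross.

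{\it Initial conditions.} We first use a contraction argument of Birkhoff's type~\cite{Birkhoff}.
For two solutions $Y_1>Y_2$ let $d=\ln(Y_1/Y_2)$. The inequality between arithmetic and geometric
means gives
\begin{equation}
d'=(Y_1-Y_2)\Big(1+\frac{\Yeq^2}{Y_1Y_2}\Big)\ge4\Yeq\sinh\frac d2\,,
\end{equation}
which is equivalent to $[\ln\tanh(d/4)]'\ge2q'$. Integrating from $q=0$ to $q=8$ yields
\begin{equation}
\label{eq:contraction}
d(0)\le4\,{\rm artanh}\,e^{-16}<5\times10^{-7}\,.
\end{equation}
At the cost of the factor $e^\varepsilon$ we may therefore choose a convenient solution. We continue
$\ell$ as a constant for $q>8$ and take $Y=\Yeq K_1(q)/K_0(q)$, which solves the equation there exactly.
Now $0\le\beta\le B$ for all $\tau>0$.

{\it Variational bounds.} For arbitrary functions $u$ and $w$, direct differentiation gives
\begin{align}
(Yu^2)'&=(Yu+u')^2-u'^2-\Yeq^2u^2\,,\\
\Big(\frac{w^2}{Y}\Big)'&=\Big(\frac{\Yeq w}{Y}+\frac{w'}{\Yeq}\Big)^2-w^2-\frac{w'^2}{\Yeq^2}\,.
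\end{align}
If the boundary terms at $\tau\to\infty$ vanish, integration leads to a classical pair of complementary
variational principles~\cite{Arthurs},
\begin{align}
Y_\infty\,u(0)^2&\le W\equiv\int_0^\infty\!\big(u'^2+\Yeq^2u^2\big)\,\di\tau\,,\label{eq:primal}\\
\frac{w(0)^2}{Y_\infty}&\le\int_0^\infty\!\Big(w^2+\frac{w'^2}{\Yeq^2}\Big)\di\tau\,.\label{eq:dual}
\end{align}
We choose $w=qK_1(q)$ and $u=\int_\tau^\infty w\,\di\tilde\tau$, both of which decay exponentially in
$q$. Since $w(0)=1$ and $w'=-\Yeq\,qK_0$, Eq.~\eqref{eq:dual} is the upper bound in
Eq.~\eqref{eq:enclosure}.

Eq.~\eqref{eq:primal} implies $1/Y_\infty\ge u(0)^2/W\ge2u(0)-W$. Using
$\int w'u\,\di\tau=\int w^2\di\tau-u(0)$ and $q=\ell\,\Yeq$, we find
\begin{equation}
\label{eq:gap}
U-\big[2u(0)-W\big]=\|u-\ell K_0\|^2\,,
\end{equation}
where $\|\phi\|^2\equiv\int\Yeq^2\phi^2\,\di\tau$. We now change variables to $y=\ln(q/q_f)$, for which
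$\di\tau=\ell\,\di y$, $\di\ell/\di y=\beta\ell$ and $w=-\di K_0/\di y$. Integration by parts gives
\begin{equation}
(u-\ell K_0)(y)=\int_0^\infty(\beta\ell K_0)(y+\tilde y)\,\di\tilde y\,.
\end{equation}
In terms of $y$ the norm has weight $q^2/\ell$. Because $\beta\le B$, it follows that
$\|\phi(\cdot+\tilde y)\|\le e^{-(1-B/2)\tilde y}\|\phi\|$ for $\tilde y\ge0$. Minkowski's inequality
then shows
\begin{equation}
\|u-\ell K_0\|\le\frac{\|\beta\ell K_0\|}{1-B/2}\le\kappa\,\|\ell K_0\|=\kappa\sqrt I\,.
\end{equation}
With Eq.~\eqref{eq:gap}, this proves the lower bound in Eq.~\eqref{eq:enclosure}.

{\it The freeze-out condition.} Let $\mathbb E_1$ and $\mathbb E_2$ be averages over $q$ with the
normalized densities $-\di w^2/\di q=-q^2\,\di K_0^2/\di q$ and $2qK_0^2$, respectively. Then
\begin{equation}
U=\mathbb E_1[\tau]+I\,,\qquad I=\tfrac12\,\mathbb E_2[\ell]\,.
\end{equation}
For $p>-2$ one has~\cite{GR}
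\begin{equation}
\int_0^\infty q^{p+1}K_0^2(q)\,\di q=\frac{2^{p-1}\,\Gamma(1+p/2)^4}{\Gamma(2+p)}\,.
\end{equation}
With $G(p)\equiv e^{\gamma p}\,\Gamma(1+p/2)^4/\Gamma(1+p)$, this gives
\begin{equation}
\mathbb E_1[e^{py}]=\frac{1+p/2}{1+p}\,G(p)\,,\quad \mathbb E_2[e^{py}]=\frac{G(p)}{1+p}\,.
\end{equation}
For the choice \eqref{eq:criterion}, the expansion of $\ln G$ starts at third order,
\begin{equation}
\ln G(p)=\sum_{n\ge3}(-1)^{n+1}\big(1-2^{2-n}\big)\frac{\zeta(n)}{n}\,p^n\,.
\end{equation}
Hence $\mathbb E_1[y]=-1/2$. For $B\le1/4$ the terms alternate and decrease, so that
$1\le G(B)\le1+0.21B^3$. Moreover, the positive part of $e^{By}-1$ obeys
$(e^{By}-1)_+\le B(e^y-1)_+\le Be^{2y}/4$, and thus
\begin{equation}
\mathbb E_2\big[(e^{By}-1)_+\big]\le\frac{B\,G(2)}{12}=\frac{B\,e^{2\gamma}}{24}\le0.133\,B\,.
\end{equation}
Integrating $0\le\di\ln\ell/\di y\le B$ gives, for either sign of $y$,
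\begin{gather}
\min(1,e^{By})\le\ell/\ell_f\le\max(1,e^{By})\,,\\
y\le(\tau-\tau_f)/\ell_f\le(e^{By}-1)/B\,.
\end{gather}
Taking averages, we obtain
\begin{gather}
\frac1{1+B}-0.133B\le\frac{2I}{\ell_f}\le1+0.133B\,,\label{eq:Ibound}\\
-\frac12\le\frac{\mathbb E_1[\tau]-\tau_f}{\ell_f}\le0.21B^2-\frac1{2(1+B)}\,.
\end{gather}
For $B\le1/4$ these inequalities combine to
\begin{align}
\frac{U-\tau_f}{B\ell_f}&\le0.21B+\frac1{2(1+B)}+0.067<0.6\,,\\
\frac{\tau_f-U+\kappa^2I}{B\ell_f}&\le\frac{1+\kappa^2/B}{2(1+B)}+0.067<0.6\,,
\end{align}
which proves Eq.~\eqref{eq:main}.

{\it A solvable case.} If $\beta$ is constant for all $q$, then $\tau\propto q^\beta$ and
$Y=-[\ln(q^{\beta/2}K_{\beta/2}(q))]'$ is an exact solution. It gives
\begin{equation}
\frac{1}{Y_\infty\tau_f}=e^{\gamma\beta}\,\frac{\Gamma(1+\beta/2)}{\Gamma(1-\beta/2)}
=1-0.10\,\beta^3+\ldots
\end{equation}
The bounds \eqref{eq:enclosure} on this quantity are $1-0.30\,\beta^3$ and $1+0.20\,\beta^3$ to the same
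order, which provides an independent check.

\section{B. Error bound for small mass splittings}

Let $\Yeq=Ae^{-x}$ with $x\propto a^2$, and define $h=-\di\tau/\di x=\sv s/(2xH)$. Since
$\di\ln H/\di\ln a=-\frac32(1+P/\rho)$,
\begin{equation}
\label{eq:slope}
-\frac{\di\ln h}{\di\ln x}=\frac74-\frac{3P}{4\rho}+\frac{\di\ln\sv}{\di\ln T_\chi}
\in\Big[\frac32,\,b\Big]\,.
\end{equation}
The definitions of $\ell$ and $\beta$ become
\begin{equation}
\ell=\int_0^\infty e^{-\tilde x}\,h(x+\tilde x)\,\di\tilde x\,,\qquad\beta=1-\frac{\ell}{h}\,.
\end{equation}
By Eq.~\eqref{eq:slope}, $e^{-b\tilde x/x}\le h(x+\tilde x)/h(x)\le(1+\tilde x/x)^{-3/2}$. Bounding the
last expression by its second-order Taylor polynomial, we find
\begin{equation}
\label{eq:lh}
\frac{x}{x+b}\le\frac{\ell}{h}\le\min\Big(1,\;1-\frac{3}{2x}+\frac{15}{4x^2}\Big)\,,
\end{equation}
and hence $0\le\beta\le b/(x+b)$. Because $q=A\ell e^{-x}$ and $\ell$ grows towards earlier times, all
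points with $q\le8$ have $x\ge x_f-\ln(8/q_f)>x_f-2$. We may therefore take $B=b/(x_f+b-2)$.

Inserting Eq.~\eqref{eq:slope} into $\tau=\int_x^\infty h\,\di\tilde x$ gives
\begin{equation}
\label{eq:htau}
\frac1{2x}\le\frac h\tau\le\frac{b-1}{x}\,.
\end{equation}
Together with $\ell\le h$, this proves Eq.~\eqref{eq:relerr}. The quoted widths $\kappa^2I/\tau_f$ follow
in the same way from Eq.~\eqref{eq:Ibound}.

For constant $\sv$ and $x\ge18$, Eq.~\eqref{eq:lh} implies $h/\ell=1+b_*/x$ with $1.35\le b_*\le1.75$.
Eq.~\eqref{eq:xf} is the condition $A\ell_fe^{-x_f}=2e^{-\gamma}$, with $h=\tau/(2xF\sqrt{1+r})$ and
$b_*$ replaced by $3/2$. This replacement shifts $\ln q$ by less than $0.013$, and hence $\ln\tau$ by less
than $6\times10^{-4}$. Adding this to Eq.~\eqref{eq:relerr} gives the total error of about $0.3\,\%$.

Finally, Eqs.~\eqref{eq:lh} and \eqref{eq:htau} show that $Y_c\le8/\ell_f\le16(x_f+b)/\tau_f$. For
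$s$-wave annihilation and $x_f\le29$ this is below $500\,Y_\infty^0$. The benchmark has
$Y_h\simeq6.5\times10^{-4}\,\delta/m_S$, so $Y_c\le Y_h$ holds for $\delta\gtrsim0.4\,D$\,MeV.

\section{C. Proof of the lower bound}

{\it Thermodynamics.} We work at fixed $a$ and write $\eta=(m_S-\mu_S)/T_\chi>0$ and
$k=(E_S-m_S)/T_\chi$, so that $f_S=1/(e^{k+\eta}-1)$. In terms of the positive moments
\begin{equation}
M_i=g_S\!\int\!\frac{\di^3p}{(2\pi)^3}\,f_S(1+f_S)\,(k+\eta)^i\,,
\end{equation}
a change of state gives
\begin{align}
T_\chi\,\di n_S&=M_0\,\di\mu_S+M_1\,\di T_\chi\,,\\
T_\chi\,\di s_S&=M_1\,\di\mu_S+M_2\,\di T_\chi\,,\\
T_\chi\,\di\ln\Yeq&=\di\mu_S+\big(\eta+\delta/T_\chi+\bar k_\chi\big)\,\di T_\chi\,.
\end{align}
Here $\bar k_\chi\ge3/2$ is the mean kinetic energy of a Boltzmann gas of $\chi$, in units of $T_\chi$.

At fixed $T_\chi$, all three quantities increase with $\mu_S$. Along a curve of constant $s_S$, the density
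$n_S$ decreases with $T_\chi$ because $M_0M_2>M_1^2$, while
\begin{equation}
\frac{\di\ln\Yeq}{\di\ln T_\chi}\bigg|_{s_S}=\frac{\delta}{T_\chi}+\bar k_\chi
-\Big(\frac{M_2}{M_1}-\eta\Big)\,.
\end{equation}
The last bracket is the mean of $k$ with the weight
\begin{equation}
k^3e^{-k}\times\frac{pE_S}{k^2}\cdot\frac{k+\eta}{k}\cdot e^kf_S(1+f_S)\,.
\end{equation}
Each of the last three factors decreases with $k$. The mean is therefore at most that of $k^3e^{-k}$, which
is $4$, and we obtain
\begin{equation}
\label{eq:monotone}
\frac{\di\ln\Yeq}{\di\ln T_\chi}\bigg|_{s_S}\ge\frac{\delta}{T_\chi}-\frac52\,.
\end{equation}

Take any state that obeys Eq.~\eqref{eq:class}, and lower $\mu_S$ at fixed $T_\chi$ until $s_S=Rs$. This
increases neither $n_S$ nor $\Yeq$. The new state has the same entropy as the reference state
\eqref{eq:adiabat} and no more particles, so it is at least as hot. If $T_\chi\le2\delta/5$, integrating
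Eq.~\eqref{eq:monotone} between the two states gives $\Yeq\ge\Yeq^0$.

For $T_\chi>2\delta/5$ we estimate the original state directly. Let $n_S^{\rm MB}$ be the Boltzmann density
of $S$ at the same $T_\chi$ and $\mu_S$. We use three inequalities. First, $E_\chi(p)\le E_S(p)+\delta$ implies
$s\Yeq\ge(g_\chi/g_S)\,e^{-5/2}\,n_S^{\rm MB}$. Second, $pE_S/\sqrt k$ increases with $k$, so the $n$th term of
$f_S=\sum_ne^{-n(k+\eta)}$ contributes at most $n^{-3/2}n_S^{\rm MB}$ to the density. Hence
$n_S\le\zeta(3/2)\,n_S^{\rm MB}$. Third, a Bose gas has mean kinetic energy at most $3T_\chi$ and pressure at
most $n_ST_\chi$, so $s_S\le(\eta+4)\,n_S$. Here $\eta\le5m_S/2\delta$ because $\mu_S\ge0$. Combining the three
with $s_S\ge Rs$ gives $\Yeq\ge Y_h$, which completes the proof of Eq.~\eqref{eq:lemma}.

{\it Comparison of solutions.} Let $\bar Y=\min(\Yeq^0,Y_c)$, and let $Y_-$ solve
\begin{equation}
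\frac{\di Y_-}{\di\ln a}=-\bar\lambda\,\big(Y_-^2-\bar Y^2\big)
\end{equation}
with initial value $Y_c$. Since $\bar Y$ does not increase, $\bar Y\le Y_-\le Y_c$ at all times. On any
interval where $Y<Y_-$ we have $Y<Y_c$, so the hypotheses apply. There $J\ge0$ and
$\lambda\equiv\sv s/H\le\bar\lambda$, and Eq.~\eqref{eq:lemma} gives $\Yeq\ge\bar Y$. Therefore
\begin{align}
\frac{\di(Y_--Y)}{\di\ln a}&\le-\lambda\big(Y_-^2-\bar Y^2\big)+\lambda\big(Y^2-\bar Y^2\big)\nonumber\\
&=\lambda\big(Y^2-Y_-^2\big)\le0\,.
\end{align}
The difference $Y_--Y$ starts out negative and can thus never become positive. For $q\le8$, moreover, $Y_-$
obeys the same equation as the number-conserving solution. Eq.~\eqref{eq:contraction} then gives
Eq.~\eqref{eq:minimal}.

{\it Late decays.} Once $S$ decays, at $x_d>x_f$, Eq.~\eqref{eq:class} no longer holds. We then set
$\bar Y=0$, and the comparison goes through unchanged. This lowers the final value of $Y_-$ by at most
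$\int_0^{\tau_d}(\Yeq^0)^2\di\tau\le(q\Yeq^0)|_{x_d}$. Relative to $Y_\infty^0$ this is of order
$x_fe^{-2(x_d-x_f)}$, which is negligible already for $a_d\gtrsim1.2\,a_f$.

\section{D. Size of the neglected terms}

The following are order-of-magnitude estimates for $\delta\ll m_\chi$. They concern the validity of
Eqs.~\eqref{eq:boltzJ} and \eqref{eq:adiabat} and are not part of the bounds proven above.

With quantum statistics, the ratio of gain and loss terms for $\chi\chi\leftrightarrow SS$ is exactly
$e^{2(\mu_S-\mu_\chi)/T_\chi}$. The collision term of Ref.~\cite{BDHS} therefore differs from ours only
through Fermi corrections, of order $Y/Y_S$, and through the Bose enhancement of the final state. A pair with
total momentum $\mathbf P$ produces an $S$ with momentum $\mathbf P/2-\mathbf p_*$, where
$p_*^2\simeq2m_S\delta$. The thermal average of $f_S$ is thus controlled by the minimum of
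$P^2/4m_\chi+(P/2-p_*)^2/2m_S$, which is $2\delta/3$. The enhancement is of order
$e^{-2x_f/3}\lesssim10^{-5}$. In effect, quantum statistics enters only through the equation of state, which we
keep.

At freeze-out $Y\sim2x_fY_\infty$, and each $\chi$ carries an entropy of about $x_f$. The share of $\chi$ in
the DS entropy is then of order $x_f^2Y_\infty/R$. The entropy produced up to freeze-out is of the same order,
$\int(\mu_\chi-\mu_S)\,|\di Y|/T_\chi\simeq\int\di x/(2h)\sim x_f^2Y_\infty$. For the benchmark, both are relative
corrections of roughly $10^{-5}D\,({\rm GeV}/m_\chi)$.

Annihilations with additional particles in the initial state, such as $\chi\chi S\to SS$, are suppressed by
$n_S/m_S^3\sim(T_\chi/m_S)^{3/2}$ and by further couplings, unless they are resonantly enhanced. The closed forms
from Eq.~\eqref{eq:YeqNR} onwards also neglect terms of order $T_\chi/m_S=\delta/(x_fm_S)$, which is
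$5\times10^{-4}$ for $\delta/m_\chi=10^{-2}$. These last corrections are absent if Eq.~\eqref{eq:adiabat} is used
directly.

\end{document}
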